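\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{W^{1,\infty}}

\title[A short proof of boundedness for the logistic Keller--Segel system]
{A short proof of boundedness for the fully parabolic Keller--Segel system
with logistic growth on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nie and Zheng proved that the fully parabolic Keller--Segel system on $\R^d$
has a unique global bounded solution, for every relaxation time $\tau>0$,
when the logistic damping $\mu$ is large. We give an elementary proof whose
a priori estimate takes about a page. The scalar maximum principle, applied to
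Gaussian averages of the density, leads to a linear inequality for one
H\"older seminorm of the chemical gradient. No energy estimate, iteration or
maximal $L^p$-regularity is needed, and all $\tau$ are treated at once.
The proof gives the explicit condition $\mu>16(d+1)^{3/4}\chi$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$, $\chi,\tau,\mu>0$ and $\lambda\ge0$. We consider the Cauchy problem
\begin{equation}\label{KS}
\begin{aligned}
 n_t-\Delta n&=-\chi\nabla\cdot(n\nabla c)+\lambda n-\mu n^2,\\
 \tau c_t-\Delta c&=-c+n
\end{aligned}
\qquad\text{in }(0,\infty)\times\R^d,\qquad (n,c)|_{t=0}=(n_0,c_0).
\end{equation}
Throughout, $\|\cdot\|$ is the norm of $L^\infty(\R^d)$, with the Euclidean
length used for vectors, and $\|c\|_{\W}=\|c\|+\|\nabla c\|$. A solution is
\emph{classical} if it is $C^1$ in $t$ and $C^2$ in $x$ for $t>0$.
We write $C_{\mathrm w}$ for continuity in the weak-$*$ topology.

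\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{threshold}
 \mu>16\,(d+1)^{3/4}\chi .
\end{equation}
For all nonnegative $n_0\in L^\infty(\R^d)$ and $c_0\in\W(\R^d)$, problem
\eqref{KS} has a unique nonnegative global classical solution
\[
 (n,c)\in C_{\mathrm w}([0,\infty);L^\infty(\R^d))\times
          C_{\mathrm w}([0,\infty);\W(\R^d)).
\]
It satisfies $\|n(t)\|+\|c(t)\|_{\W}\le C$ for all $t\ge0$, where $C$ depends
only on $d,\chi,\tau,\lambda,\mu$, $\|n_0\|$ and $\|c_0\|_{\W}$.
\end{theorem}

This is the main theorem of Nie and Zheng \cite[Theorem 1.1]{NZ}, with their
hypothesis ``$\mu\ge\mu_0$ for some $\mu_0$'' made explicit.

\subsection*{Previous results}
Winkler \cite{W} proved boundedness for large $\mu$ on bounded convex domains.
He also observed that, for $\tau=1$ and $\mu>d\chi/4$, the maximum principle
applies to $n+\frac\chi2|\nabla c|^2$. That argument works on $\R^d$ too; see
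Shen and Xue \cite{SX}. For general $\tau$ we know of three methods.

\begin{enumerate}
\item Nie and Zheng \cite{NZ} localize Winkler's hierarchy of energy estimates
for $\int n^j|\nabla c|^{2k-2j}$, where $0\le j\le k$ and $k>d$. They reach
$L^\infty$ by a Littlewood--Paley decomposition, and general data by
approximation.

\item Hassan, Shen and Zhang \cite{HSZ} combine weighted $L^p$ estimates on
$\R^d$ with maximal $L^p$-regularity, a tool used on bounded domains in
\cite{YCJZ}. They then pass from local $L^p$ bounds to $L^\infty$. Their
condition on $\mu$ involves a maximal regularity constant. It is independent
of $\tau$ and allows every $\mu>0$ when $d\le2$.

\item On bounded convex domains, Jiang \cite{J} recently obtained the condition
$\mu>d\chi/4$ for every $\tau$, using the comparison function
$n+\frac{\chi\tau}2|\nabla c|^2-(\tau-1)\Delta c$. For $\tau\ge1$ this gives a
short pointwise proof. For $\tau<1$ the proof also uses H\"older estimates for
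nondivergence equations with measurable coefficients, fractional
interpolation, and maximal $L^p$-regularity.
\end{enumerate}

\subsection*{What is new}
Our contribution is the proof of the a priori estimate in
Section~\ref{sec:apriori}. It uses only the heat kernel, the Cauchy--Schwarz
inequality and the scalar maximum principle, and the value of $\tau$ plays no
role in it. Put
\[
 [F]=\sup_{x\ne y}\frac{|F(x)-F(y)|}{|x-y|^{1/2}},\qquad
 H=\sup_t\,[\nabla c(t)].
\]
A constant drift only translates the density. Hence an average of $n$ at length
scale $r$ is fed only by the oscillation of $\nabla c$ at that scale, at a rate
of order $\chi Hr^{-1/2}$. Quadratic damping therefore keeps the average below
$C+C(\chi/\mu)Hr^{-1/2}$. Inserted into Duhamel's formula for $c$, this gives
$H\le C+C_d(\chi/\mu)H$, which bounds $H$ when $\mu>C_d\chi$.

As a by-product, the threshold \eqref{threshold} is sublinear in $d$, and
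Remark~\ref{rem:dim} lowers it to $O(\sqrt d\log d)\chi$. We have not found a
sublinear threshold in the literature. Our numerical constant, however, exceeds
$d/4$ unless $d$ is very large, and we do not recover the range $\mu>0$ known
for $d\le2$.

The general devices are classical. The commutator in Step~1 below is of the
kind used by DiPerna and Lions \cite{DL} and by Constantin, E and Titi
\cite{CET}. Step~2 is the usual heat-kernel proof of a Schauder estimate, with
a negative Besov norm measured by the heat flow as in \cite[Chapter 2]{BCD}.
No result from the references is used in the proofs. In particular, the
routine local theory is included, in Section~\ref{sec:local}.

\section{The heat kernel and the maximum principle}

Let $\gamma$ be the standard Gaussian probability measure on $\R^d$ and let
$P_s=e^{s\Delta}$. For bounded $f$,
\begin{equation}\label{heat}
 P_sf(x)=\int f(x+\sqrt{2s}\,z)\dd\gamma(z),\qquad
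 \nabla P_sf(x)=\frac1{\sqrt{2s}}\int f(x+\sqrt{2s}\,z)\,z\dd\gamma(z).
\end{equation}
Thus $P_s$ preserves order and increases neither $\|\cdot\|$ nor $[\,\cdot\,]$.
Since $\int|z\cdot e|\dd\gamma\le1$ for unit vectors $e$, and
$\int|z|\dd\gamma\le\sqrt d$, we have
\begin{equation}\label{grad}
 \|\nabla P_sf\|\le\frac{\|f\|}{\sqrt{2s}},\qquad
 \|\nabla\cdot P_sF\|\le\sqrt{\frac d{2s}}\;\|F\|.
\end{equation}
For unit vectors $e,e'$, apply the first bound to
$\nabla P_sf=(\nabla P_{s/2})P_{s/2}f$ and to
$\partial_e\partial_{e'}P_sf=(\partial_eP_{s/4})(\partial_{e'}P_{s/4})P_{s/2}f$.
This gives
\begin{equation}\label{half}
 \|\nabla P_sf\|\le s^{-1/2}\|P_{s/2}f\|,\qquad
 \|\partial_e\partial_{e'}P_sf\|\le2s^{-1}\|P_{s/2}f\|,
\end{equation}
and hence
\begin{equation}\label{osc}
 |\nabla P_sf(x)-\nabla P_sf(y)|
 \le2\min\{s^{-1/2},\,|x-y|s^{-1}\}\,\|P_{s/2}f\|.
\end{equation}
Duhamel's formulas for \eqref{KS} read
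\begin{align}
 n(t)&=P_tn_0+\int_0^t\bigl\{-\chi\nabla\cdot P_s(n\nabla c)
        +P_s(\lambda n-\mu n^2)\bigr\}(t-s)\dd s,\label{Dn}\\
 c(t)&=e^{-t/\tau}P_{t/\tau}c_0
        +\int_0^{t/\tau}e^{-s}P_sn(t-\tau s)\dd s.\label{Dc}
\end{align}
We use the maximum principle in the following standard form.

\begin{lemma}\label{MP}
Let $w$ be bounded and continuous on $[0,T]\times\R^d$, with $w(0)\le L$, and
let $b$ be a bounded vector field. Suppose that on the open set
$\{0<t<T,\ w>L\}$ the function $w$ is smooth and satisfies
$w_t-\Delta w+b\cdot\nabla w\le0$. Then $w\le L$.
\end{lemma}

\begin{proof}
Suppose not, and let $k=d+\sup|b|+1$. For some $T'<T$ and small $\delta>0$, the
function $w-\delta(\sqrt{1+|x|^2}+kt)$ attains a maximum greater than $L$ on
$[0,T']\times\R^d$. At the maximum point, $t>0$, $w>L$, $w_t\ge\delta k$,
$|\nabla w|\le\delta$ and $\Delta w\le\delta d$. So
$w_t-\Delta w+b\cdot\nabla w\ge\delta$ there, a contradiction.
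\end{proof}

\section{The a priori estimate}\label{sec:apriori}

\begin{proposition}\label{apriori}
Assume \eqref{threshold}. Let $(n,c)$ be a nonnegative smooth solution of
\eqref{KS} on $[0,T]\times\R^d$, bounded together with each of its derivatives,
and let $\|n_0\|+\|c_0\|_{\W}+[\nabla c_0]\le A$. Then
\[
 \|n(t)\|+\|c(t)\|_{\W}\le C_*\qquad(0\le t\le T),
\]
where $C_*$ depends only on $A,d,\chi,\lambda,\mu$.
\end{proposition}

\begin{proof}
Set
\[
 \kappa=(d+1)^{3/4},\qquad \eps=\frac{\kappa\chi}{\mu}<\frac1{16},\qquad
 m=\max\Bigl\{A,\frac\lambda\mu\Bigr\},\qquad
 H=\sup_{0\le t\le T}[\nabla c(t)]<\infty .
\]
Note that
$\int|z|^3\dd\gamma\le(\int|z|^4\dd\gamma)^{3/4}=(d(d+2))^{3/4}\le\kappa^2$.

\medskip
\noindent\emph{Step 1: $H$ controls the averages of $n$.} We claim that
\begin{equation}\label{key}
 \|P_{s/2}n(t)\|\le m+\eps Hs^{-1/4}\qquad(s>0,\ 0\le t\le T).
\end{equation}
Fix $s>0$, and put $u=P_{s/2}n$ and $Q=(P_{s/2}(n^2))^{1/2}$. Then
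$0\le u\le Q$ by Cauchy--Schwarz. Apply $P_{s/2}$ to the equation for $n$ and
add $\chi\nabla c\cdot\nabla u$ to both sides:
\[
 u_t-\Delta u+\chi\nabla c\cdot\nabla u=\chi J+\lambda u-\mu Q^2,\qquad
 J=\nabla c\cdot\nabla P_{s/2}n-\nabla\cdot P_{s/2}(n\nabla c).
\]
By \eqref{heat} and Cauchy--Schwarz, at each time,
\begin{align*}
 J(x)&=s^{-1/2}\int n(x+\sqrt s\,z)\,
       \bigl(\nabla c(x)-\nabla c(x+\sqrt s\,z)\bigr)\cdot z\dd\gamma(z)\\
     &\le Hs^{-1/4}\int n(x+\sqrt s\,z)\,|z|^{3/2}\dd\gamma(z)
      \le\kappa Hs^{-1/4}Q(x).
\end{align*}
With $L=m+\eps Hs^{-1/4}$, it follows that
\[
 u_t-\Delta u+\chi\nabla c\cdot\nabla u\le\mu Q\,(L-Q).
\]
The right side is negative wherever $u>L$, because $Q\ge u$. Also
$u(0)\le m\le L$. Lemma~\ref{MP} gives $u\le L$, which is \eqref{key}.

\medskip
\noindent\emph{Step 2: the averages of $n$ control $H$.} Since
$e^{-s}\le\min\{1,s^{-1/4}\}$, estimate \eqref{key} gives
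$e^{-s}\|P_{s/2}n\|\le(m+\eps H)s^{-1/4}$ at all times. Let $h=|x-y|>0$.
By \eqref{Dc} and \eqref{osc},
\begin{align*}
 |\nabla c(t,x)-\nabla c(t,y)|
 &\le mh^{1/2}+2(m+\eps H)
   \Bigl(\int_0^{h^2}s^{-3/4}\dd s+h\int_{h^2}^\infty s^{-5/4}\dd s\Bigr)\\
 &=(17m+16\eps H)\,h^{1/2}.
\end{align*}
Thus $H\le17m+16\eps H$. As $H$ is finite and $16\eps<1$,
\[
 H\le H_*:=\frac{17m}{1-16\eps}.
\]

\medskip
\noindent\emph{Step 3: the sup norms.} By \eqref{Dc}, \eqref{half} and
\eqref{key},
\[
 \|\nabla c(t)\|\le
 K:=m+\int_0^\infty e^{-s}s^{-1/2}\bigl(m+\eps H_*s^{-1/4}\bigr)\dd s<\infty .
\]
Let $M=\sup_{0\le t\le T}\|n(t)\|<\infty$. For $a>0$, completing the square
gives
\[
 n_t-\Delta n+an\le-\chi\nabla\cdot(n\nabla c)+\frac{(a+\lambda)^2}{4\mu}.
\]
Duhamel's formula for the order-preserving semigroup $e^{-as}P_s$, together
with \eqref{grad} and $n\ge0$, yields
\[
 M\le m+\int_0^\infty e^{-as}
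   \Bigl(\chi KM\sqrt{\frac d{2s}}+\frac{(a+\lambda)^2}{4\mu}\Bigr)\dd s
  =m+\chi K\sqrt{\frac{\pi d}{2a}}\;M+\frac{(a+\lambda)^2}{4\mu a}.
\]
For $a=2\pi d\chi^2K^2$ the coefficient of $M$ on the right is $1/2$, so
$M\le2m+(a+\lambda)^2/(2\mu a)$. Finally, $\|c(t)\|\le m+M$ by \eqref{Dc}.
\end{proof}

\section{Local theory and proof of Theorem \ref{main}}\label{sec:local}

In this section, constants may depend on $d,\chi,\tau,\lambda,\mu$. A
\emph{solution on $[0,T]$} is a classical solution that belongs to
$C_{\mathrm w}([0,T];L^\infty\times\W)$. The next lemma does not need
\eqref{threshold}.

\begin{lemma}\label{local}
For each $R>0$ there is $T_R\in(0,1]$ with the following property. If
$n_0,c_0\ge0$ and $\|n_0\|+\|c_0\|_{\W}\le R$, then \eqref{KS} has a
nonnegative solution on $[0,T_R]$ with $\|n(t)\|+\|c(t)\|_{\W}\le9R$. For
$0<\delta<T_R$, this solution is smooth on $[\delta,T_R]\times\R^d$, and each of
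its derivatives is bounded there in terms of $R$ and $\delta$.

Moreover, on any interval $[0,T]$ there is at most one solution with given data.
\end{lemma}

\begin{proof}
\emph{Existence.} Let $X$ be the space of bounded continuous functions on
$(0,T_R]\times\R^d$, with the sup norm. For $n\in X$, let $\mathcal C(n)$ be
the right side of \eqref{Dc}. By \eqref{grad},
\[
 \|\mathcal C(n)(t)\|_{\W}\le R+3\|n\|_X,\qquad
 \|\mathcal C(n)(t)-\mathcal C(\tilde n)(t)\|_{\W}\le3\|n-\tilde n\|_X .
\]
Write $n_+=\max\{n,0\}$. Let $\Phi(n)$ be the right side of \eqref{Dn}, with
$n\nabla c$ replaced by $n_+\nabla\mathcal C(n)$ and $\lambda n-\mu n^2$
replaced by $\lambda n_+-\mu n_+^2$. By \eqref{heat} and dominated convergence,
$\Phi$ maps $X$ into $X$. Both nonlinearities are bounded and Lipschitz on the
ball $\|n\|_X\le2R$. So, by \eqref{grad}, the integral term of $\Phi$ has size
at most $C_R\sqrt t$ and Lipschitz constant at most $C_R\sqrt{T_R}$ on this
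ball. For small $T_R$, therefore, $\Phi$ is a contraction of the ball. Let $n$
be its fixed point and put $c=\mathcal C(n)$. Then $\|n(t)\|\le2R$ and
$\|c(t)\|_{\W}\le7R$. As $t\to0$, the two integral terms tend to zero in
$L^\infty$ and $\W$ respectively, so the data are attained weak-$*$.

\emph{Nonnegativity.} On the open set $\{n<0\}$ both nonlinearities vanish.
There $n$ solves the heat equation in distributions, and hence is smooth. Also
$n(\delta)\ge P_\delta n_0-C_R\sqrt\delta\ge-C_R\sqrt\delta$. Lemma~\ref{MP},
applied to $-n$ from time $\delta$, gives $n(t)\ge-C_R\sqrt\delta$ for
$t\ge\delta$. Letting $\delta\to0$, we get $n\ge0$. Thus \eqref{Dn} and
\eqref{Dc} hold as written, and $c\ge0$.

\emph{Smoothness.} For integers $k\ge0$ let $E^k=W^{k,\infty}$, and let
$E^{k+1/2}$ be the H\"older space of $f\in W^{k,\infty}$ with
$[D^kf]<\infty$. These spaces are algebras. Differentiating the heat kernel
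gives $\|D^jP_sf\|\le C_js^{-j/2}\min\{\|f\|,s^{1/4}[f]\}$ for $j\ge1$.
Together with $[g]^2\le2\|g\|\,\|Dg\|$, this yields
\[
 \|P_sf\|_{E^{r+\sigma}}\le C_r(1+s^{-\sigma/2})\|f\|_{E^r}
 \qquad\bigl(r=0,\tfrac12,1,\dots;\ \ \sigma=\tfrac12,\tfrac32\bigr).
\]
Suppose that $(n,c)$ is bounded in $E^r\times E^{r+1}$ on $[\delta,T_R]$, as it
is for $r=0$. Then $n$, $n^2$ and $n\nabla c$ are bounded in $E^r$ there.
Restart \eqref{Dn} and \eqref{Dc} at time $\delta$. The worst singularity,
$s^{-3/4}$, is integrable, so $(n,c)$ is bounded in
$E^{r+1/2}\times E^{r+3/2}$ on $[2\delta,T_R]$. As $\delta$ is arbitrary,
induction bounds all space derivatives as claimed. The equations \eqref{KS},
which hold in distributions, then bound all time and mixed derivatives.

\emph{Uniqueness.} Any solution on $[0,T]$ is bounded in $L^\infty\times\W$, by
the uniform boundedness principle. It also satisfies \eqref{Dn} and \eqref{Dc}.
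To see this, multiply each equation by its backward heat kernel with pole at
$(t,x)$ and by a spatial cutoff, and integrate by parts over
$[\delta,t-\delta]\times\R^d$. The cutoff can be removed because $n$, $c$ and
$\nabla c$ are bounded. Then let $\delta\to0$, using weak-$*$ continuity at
time $0$ and continuity at $(t,x)$. Now take a ball large enough to contain two
given solutions. The Lipschitz estimate above, which holds equally with $n$ in
place of $n_+$, shows that they agree on successive time intervals of a fixed
length, and hence on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R=1+\|n_0\|+\|c_0\|_{\W}$ and $t_0=T_R/2$. Lemma~\ref{local} gives a
nonnegative solution on $[0,T_R]$, bounded by $9R$, with
\[
 \|n(t_0)\|+\|c(t_0)\|_{\W}+[\nabla c(t_0)]\le A,
\]
where $A$ depends only on $R$ and the parameters.

Suppose that this solution has been continued to $[0,T]$, where $T\ge T_R$, and
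that it is nonnegative and smooth with bounded derivatives on
$[t_0,T]\times\R^d$. This holds for $T=T_R$. Proposition~\ref{apriori}, with
initial time $t_0$, gives $\|n(t)\|+\|c(t)\|_{\W}\le C_*$ on $[t_0,T]$, with
$C_*$ independent of $T$. Apply Lemma~\ref{local} at a time slightly before $T$,
and use uniqueness on the overlap. This continues the solution, with the same
properties, to $[0,T+T_{C_*}/2]$. The step length is fixed, so the solution is
global and is bounded by $C=\max\{9R,C_*\}$. Uniqueness is part of
Lemma~\ref{local}.
\end{proof}

\begin{remark}[Large dimensions]\label{rem:dim}
Any H\"older exponent $\alpha\in(0,1)$ can replace $1/2$ in
Proposition~\ref{apriori}. Put $\theta=(1-\alpha)/2$ and
$\kappa=(d+1)^{(1+\alpha)/2}$, so that $\int|z|^{2+2\alpha}\dd\gamma\le\kappa^2$.
Step~1 gives \eqref{key} with $s^{-\theta}$ in place of $s^{-1/4}$. In Step~2
the factor $16h^{1/2}$ becomes
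\[
 2\int_0^\infty\min\{s^{-1/2},hs^{-1}\}\,s^{-\theta}\dd s
 =\frac{4h^\alpha}{\alpha(1-\alpha)}.
\]
In Step~3 the integral defining $K$ still converges, because $\theta<1/2$.
Hence Theorem~\ref{main} holds whenever
\[
 \mu>\frac{4(d+1)^{(1+\alpha)/2}}{\alpha(1-\alpha)}\,\chi
 \qquad\text{for some }\alpha\in(0,1).
\]
For $d\ge7$ take $\alpha=1/\log(d+1)<1/2$. Since $8\sqrt e<14$, it suffices
that $\mu\ge14\,\chi\sqrt{d+1}\,\log(d+1)$.
\end{remark}

\end{document}
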